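\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{0}{#3}{#4}\Big|\,#5\right)}

\title{\bf Matrix elements of $GL(n)$ in Gelfand--Tsetlin bases:\\
Krawtchouk expansion and exact polynomial structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

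\begin{document}
\maketitle

\hrule
\begin{abstract}
We study the matrix elements of $SO(n)$, $U(n)$ and $GL(n)$ in an arbitrary finite-dimensional
irreducible representation of $gl_n$. A transformation of the coordinates $k,k+1$ is shown to be
governed by self-dual, bispectral orthogonal polynomials of Krawtchouk type in $k$ variables,
given by $k\times k$ determinants. A general matrix element is a $\binom n3$-fold sum of products
of $\binom n2$ such polynomials. For $n=3$, this replaces the double sum of five polynomials
of Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet by a single sum of three.
We then determine how far these bispectral functions are from being polynomials. For a generic
group element, they are combinations with polynomial coefficients of $d_1!\cdots d_{n-1}!$ fixed
functions, where $d_k$ counts the non-constant entries in row $k$ of the Gelfand--Tsetlin patterns.
This number is optimal, even if rational coefficients are allowed. It equals one only for the
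symmetric powers and their duals.
\end{abstract}
\hrule

\section{Introduction}

In a symmetric power of $\C^n$, the matrix elements of a rotation are, up to normalization,
the multivariate Krawtchouk polynomials of Griffiths \cite{Griffiths,Iliev,GVZ}.
Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV} treated all the irreducible
representations in the case $n=3$. Their main result, \cite[Theorem 6.1]{CGPV}, writes the
matrix elements of $SO(3)$ in the Gelfand--Tsetlin (GT) basis as a double sum of products of
three Krawtchouk and two Racah polynomials. The resulting functions of three variables are
orthogonal and bispectral.

This paper has two aims. The first is to give a formula for every $n$ and every
representation, which is also shorter for $n=3$ (Theorem \ref{th:formula}). The second is to
decide whether these functions are, like those of Griffiths, polynomials multiplied by one common
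factor. In general they are not, and we find the exact number of common factors that is needed
(Theorem \ref{th:rank} and Corollary \ref{co:optimal}). For a generic group element and a regular
highest weight, this number is
\[
1!\,2!\cdots(n-1)!\,.
\]
In particular, the functions of \cite{CGPV} are generated over the polynomials by two of them, and
not by one.

\subsection*{On matrix elements and Krawtchouk polynomials}
Matrix elements in the GT basis were first computed by Gelfand and Graev \cite{GG}. They found
product formulas for the elementary unipotent subgroups, and deduced multiple sums for the other
elements by Gauss decomposition; see also \cite[Chapter 18]{VK}. Lemma \ref{le:exp} below is their
product formula in another normalization, and we use the Gauss decomposition as they do.
The link between the permutation matrices of $U(3)$ and $6j$-symbols goes back to \cite{CM}.
Expressions of other kinds are based on series of GKZ type \cite{Artamonov} or on double cosets of
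symmetric groups (see \cite{AS} and references therein).

What we add in Section \ref{sec:block} is that the sum attached to the coordinates $k,k+1$ is a
self-dual orthogonal polynomial in $k$ variables. It belongs to the class of multiple series
studied by Milne \cite{Milne} and Kajihara \cite{Kajihara}. Series of this class were used by
Gustafson \cite{Gustafson} to generalize the Racah polynomials, and by Rosengren \cite{Rosengren} to
construct biorthogonal systems. Our polynomials live on a rectangular box, whereas those of Griffiths
live on a simplex and those of Shibukawa \cite{Shibukawa} on a set of partitions.

\subsection*{On polynomiality and the Gelfand--Tsetlin subalgebra}
The variables of the bispectral problem are the eigenvalues of the GT subalgebra. To ask for
polynomials is therefore to ask how many generators a representation needs over this
subalgebra, with control of the degrees. The relevant geometric object is the variety of strongly
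nilpotent matrices, studied by Ovsienko \cite{Ovsienko}, Kostant and Wallach \cite{KW} and
Colarusso and Evens \cite{CE}. The number $1!\cdots(n-1)!$ already occurs in the work of
Futorny and Ovsienko \cite{FO}, in bounds for GT modules with a given character. Here it appears as
the rank of a Verma module attached to a generic Borel subalgebra. To our knowledge,
Theorem \ref{th:rank} is new for every $n\geq3$.

\subsection*{Outline}
Section \ref{sec:gt} fixes the notation. In Section \ref{sec:problem}, group elements are
factorized into $2\times2$ blocks. One block is computed in Section \ref{sec:block}, and the
general formula follows in Section \ref{sec:general}. Section \ref{sec:rank}, which does not depend
on these computations, establishes the polynomial structure. Section \ref{sec:examples} is devoted to
the symmetric representations and to $n=3$. Some open questions are listed at the end.

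\section{The algebra $U(gl_n)$ and its Gelfand--Tsetlin basis}\label{sec:gt}

The facts collected here can be found in \cite[Section 2]{Molev}. Throughout, $n\ge2$.

\paragraph{Definition.}
The algebra $U=U(gl_n)$ has generators $e_{ij}$, $1\le i,j\le n$, with
$[e_{ij},e_{k\ell}]=\delta_{jk}e_{i\ell}-\delta_{i\ell}e_{kj}$. Let $U_m$ be the span of the products of
at most $m$ generators. The Capelli determinant
\begin{equation}
A_k(z)=\sum_{w\in S_k}\operatorname{sgn}(w)\,a_{w(1)1}\cdots a_{w(k)k}
=z^k+\sum_{i=1}^k(-1)^i\gamma_{ki}\,z^{k-i},\qquad a_{ij}=(z+i-1)\delta_{ij}-e_{ij},
\end{equation}
is central in $U(gl_k)$. The elements $\gamma_{ki}\in U_i$ generate the commutative GT subalgebra.
We identify $gl_n$ with its dual by the trace form. The symbol of $\gamma_{ki}$ is then the function
$\bar\gamma_{ki}(x)$ equal to the sum of the principal $i\times i$ minors of $x^{(k)}$, the upper
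left $k\times k$ corner of $x$.

\paragraph{Finite-dimensional irreducible representations.}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n$, and let $V_\lambda$ be the irreducible
representation of $GL(n)$ with highest weight $\lambda$ and highest weight vector $\xi$.
Every finite-dimensional irreducible representation of $sl_n$ is a restriction of some $V_\lambda$.
The set $\cP_\lambda$ of GT patterns consists of the integer arrays
$\Lambda=(\lambda_{ki})_{1\le i\le k\le n}$ with $\lambda_{ni}=\lambda_i$ and
$\lambda_{k+1,i}\ge\lambda_{ki}\ge\lambda_{k+1,i+1}$. Put
\[
l_{ki}=\lambda_{ki}-i+1,\qquad L_k(z)=\prod_{i=1}^k(z-l_{ki}),\qquad L_0(z)=1 .
\]
There is a basis $(\xi_\Lambda)$ of $V_\lambda$ in which $A_k(z)\xi_\Lambda=L_k(z)\xi_\Lambda$,
$e_{kk}\xi_\Lambda=(\sum_i\lambda_{ki}-\sum_i\lambda_{k-1,i})\xi_\Lambda$ and
\begin{equation}\label{eq:GT}
e_{k,k+1}\xi_\Lambda=-\sum_{i=1}^k\frac{L_{k+1}(l_{ki})}{\prod_{j\ne i}(l_{ki}-l_{kj})}\,\xi_{\Lambda+\delta^{ki}},
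\qquad
e_{k+1,k}\xi_\Lambda=\sum_{i=1}^k\frac{L_{k-1}(l_{ki})}{\prod_{j\ne i}(l_{ki}-l_{kj})}\,\xi_{\Lambda-\delta^{ki}} .
\end{equation}
Here $\pm\delta^{ki}$ changes $\lambda_{ki}$ by $\pm1$, and a vector indexed by an array which is not a
pattern is zero. The basis is orthogonal for the symmetric bilinear form $\langle\ ,\ \rangle$ in
which $e_{ij}$ is adjoint to $e_{ji}$, and $\|\xi_\Lambda\|^2=\langle\xi_\Lambda,\xi_\Lambda\rangle>0$.
For $n=3$, the basis of \cite{CGPV} differs from this one by an explicit rescaling given there.

The height of a pattern is $\hgt\Lambda=\sum_{k<n}\sum_i(\lambda_i-\lambda_{ki})$. It is the number of simple
roots that must be subtracted from $\lambda$ to reach the weight of $\xi_\Lambda$. Hence
$\xi_\Lambda\in U_{\hgt\Lambda}\,\xi$.

\section{The general problem: elementary blocks and change of basis coefficients}\label{sec:problem}

\paragraph{Matrix elements.}
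For $v\in V_\lambda$ and $X\in\cP_\lambda$, let $v(X)$ be the coefficient of $\xi_X$ in $v$.
The functions to be studied are
\begin{equation}
\sigma_{X,\Lambda}(g)=(g\,\xi_\Lambda)(X),\qquad g\in GL(n),\quad X,\Lambda\in\cP_\lambda .
\end{equation}
The matrix attached in \cite{CGPV} to a rotation $S$ corresponds to $g=S^{-1}$.
For $g\in SO(n)$, the invariance of the bilinear form gives
\begin{equation}\label{eq:orth}
\sum_X\|\xi_X\|^2\,\sigma_{X,\Lambda}(g)\,\sigma_{X,\Lambda'}(g)=\|\xi_\Lambda\|^2\,\delta_{\Lambda,\Lambda'} .
\end{equation}

\paragraph{Decomposition into blocks.}
For $G\in GL(2)$, let $G^{[k]}\in GL(n)$ act as $G$ on the coordinates $k,k+1$ and fix the others.
Given $\binom n2$ matrices $G_{jk}\in GL(2)$, $1\le k\le j\le n-1$, consider
\begin{equation}\label{eq:euler}
g=C_1C_2\cdots C_{n-1},\qquad C_j=G_{jj}^{[j]}\,G_{j,j-1}^{[j-1]}\cdots G_{j1}^{[1]} .
\end{equation}
Every $g\in U(n)$ has this form with unitary blocks, and every $g\in SO(n)$ has this form with
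blocks in $SO(2)$. Indeed, the last row of $C_{n-1}$ can be made equal to any unit vector, in
particular to the last row of $g$. Then $gC_{n-1}^{-1}$ lies in $U(n-1)$, respectively $SO(n-1)$, and
one concludes by induction. Since $U(n)$ is Zariski dense in $GL(n)$, the products \eqref{eq:euler}
also cover a dense open subset of $GL(n)$.

\section{The change of basis for one block and multivariate Krawtchouk polynomials}\label{sec:block}

The element $G^{[k]}$ changes only row $k$ of a pattern. We fix all the other rows. The entry
$\lambda_{ki}$ then runs from $\lambda_i^-$ to $\lambda_i^+$, where
\[
\lambda_i^+=\min(\lambda_{k+1,i},\lambda_{k-1,i-1}),\qquad
\lambda_i^-=\max(\lambda_{k+1,i+1},\lambda_{k-1,i}),
\]
and non-existent entries are omitted. Set
\begin{equation}\label{eq:param}
N_i=\lambda_i^+-\lambda_i^-,\qquad \nu_i=i-1-\lambda_i^+,\qquad x_i=\lambda_i^+-\lambda_{ki},\qquad
\varepsilon=\sum_{j}\lambda_{k+1,j}-\sum_i\lambda_i^+ .
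\end{equation}
The basis vectors are now written $\xi_x$, with $x$ in the box $0\le x_i\le N_i$. The intervals
$[\nu_i,\nu_i+N_i]$ are disjoint, because $\lambda_{i+1}^+\le\lambda_i^-$. Write $|x|=\sum_i x_i$, and let
$\delta_i$ be the $i$-th unit vector. The eigenvalues of $e_{kk}$ and $e_{k+1,k+1}$ on $\xi_x$ are
$\varepsilon+|N|-|x|$ and $\varepsilon+|x|$.

With $u=\nu+x$ and $Q^\pm(z)=\prod_j(z+l_{k\pm1,j})$, the operators $E=e_{k,k+1}$ and $F=e_{k+1,k}$ act by
\begin{equation}\label{eq:EF}
E\xi_x=-\sum_i\frac{Q^+(u_i)}{\prod_{j\ne i}(u_i-u_j)}\,\xi_{x-\delta_i},\qquad
F\xi_x=\sum_i\frac{Q^-(u_i)}{\prod_{j\ne i}(u_i-u_j)}\,\xi_{x+\delta_i}.
\end{equation}
Since $\{\lambda_{k+1,i},\lambda_{k-1,i-1}\}=\{\lambda_i^+,\lambda_{i-1}^-\}$ for $2\le i\le k$, while
$\lambda_{k+1,1}=\lambda^+_1$ and $\lambda_{k+1,k+1}=\lambda_k^-$, we have
\begin{equation}\label{eq:QQ}
Q^+(z+1)\,Q^-(z)=\prod_{j=1}^k(z+1-\nu_j)(z-\nu_j-N_j).
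\end{equation}
For $m$ in the box and $a\in\C^k$, we use the abbreviations
\begin{align}
&[a]_m=\prod_{i,j=1}^k(\nu_i-\nu_j-a_j)_{m_i},&&
\Delta_m=\prod_{i<j}\frac{\nu_j+m_j-\nu_i-m_i}{\nu_j-\nu_i},\\
&q^+_m=\prod_{i=1}^k\prod_{j=1}^{k+1}(\nu_i+l_{k+1,j}+1)_{m_i},&&
q^-_m=\prod_{i=1}^k\prod_{j=1}^{k-1}(\nu_i+l_{k-1,j})_{m_i},
\end{align}
where $(a)_m$ is the rising factorial. We write $[-1]_m$ when $a=(-1,\dots,-1)$.
For $x$ in the box, $[x]_m\neq0$ if and only if $m\le x$ componentwise. By \eqref{eq:QQ},
\begin{equation}\label{eq:qq}
q_m^+\,q_m^-=[-1]_m\,[N]_m\ne0 .
\end{equation}

\begin{lemm}[cf.\ \cite{GG}]\label{le:exp}
One has $e^{tF}\xi_m=\sum_{x\geq m}t^{|x|-|m|}f(x,m)\,\xi_x$ and
$e^{tE}\xi_y=\sum_{m\le y}t^{|y|-|m|}e(m,y)\,\xi_m$, where
\[
f(x,m)=(-1)^{|m|}\frac{\Delta_x\,q^-_x\,[x]_m}{[-1]_x\,q^-_m},\qquad
e(m,y)=(-1)^{|y|}\frac{\Delta_m\,q^+_y\,[y]_m}{[-1]_y\,q^+_m}.
\]
\end{lemm}
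\begin{proof}
Apply the identity
\[
(d-m_j)_{m_i}(-d-m_i)_{m_j}=\frac{d}{d+m_i-m_j}\,(1+d)_{m_i}(1-d)_{m_j},\qquad d=\nu_i-\nu_j,
\]
to each pair $i<j$. It gives $\Delta_m[m]_m=(-1)^{|m|}[-1]_m$, that is, $f(m,m)=1$.
Now let $x\ge m$, $u=\nu+x$ and $v=\nu+m$. If $x_i>m_i$, then
\[
\frac{f(x-\delta_i,m)}{f(x,m)}=\frac{\prod_j(u_i-v_j)}{Q^-(u_i-1)}\prod_{j\ne i}\frac{u_i-1-u_j}{u_i-u_j}.
\]
By \eqref{eq:EF}, the coefficient of $\xi_x$ in $F\sum_{x'}f(x',m)\xi_{x'}$ is therefore
\begin{equation}\label{eq:lagrange}
f(x,m)\sum_i\frac{\prod_j(u_i-v_j)}{\prod_{j\ne i}(u_i-u_j)}=f(x,m)\sum_i(u_i-v_i)=(|x|-|m|)f(x,m).
\end{equation}
The terms with $x_i=m_i$ vanish, and the first equality is the residue theorem for
$\prod_j(z-v_j)/(z-u_j)$. Thus the proposed expression solves $\frac{d}{dt}\psi=F\psi$ with $\psi(0)=\xi_m$.

Since $E$ is adjoint to $F$, formulas \eqref{eq:EF} give, by induction on $|x|$,
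\begin{equation}\label{eq:h}
h_x:=\frac{\|\xi_x\|^2}{\|\xi_0\|^2}=\frac{(-1)^{|x|}q^+_x}{\Delta_x\,q^-_x}.
\end{equation}
The second formula is then $e(m,y)=f(y,m)\,h_y/h_m$.
\end{proof}

We are led to define
\begin{equation}\label{eq:K}
K(x,y;p)=K(x,y;p,\nu,N)=\sum_{0\le m\le y}\Delta_m\,\frac{[x]_m\,[y]_m}{[-1]_m\,[N]_m}\;p^{-|m|}.
\end{equation}
For $k=1$, this is the Krawtchouk polynomial $K_y(x;p,N)={}_2F_1(-x,-y;-N;1/p)$.

\begin{prop}\label{pr:block}
Let $G=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $p=-bc/\det G$. The coefficient of $\xi_x$ in $G^{[k]}\xi_y$ is
\begin{equation}\label{eq:rho}
\rho_{x,y}(G)=(\det G)^{\varepsilon}\,a^{|N|-|x|-|y|}\,c^{|x|}\,(-b)^{|y|}\;
\frac{\Delta_x\,q^-_x\,q^+_y}{[-1]_x\,[-1]_y}\;K(x,y;p).
\end{equation}
When $abc=0$, the right-hand side is understood by continuity.
\end{prop}
\begin{proof}
For $a\ne0$, one has $G=e^{(c/a)F}\operatorname{diag}(a,\det G/a)\,e^{(b/a)E}$. Hence
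\[
\rho_{x,y}(G)=\sum_m\Big(\frac ca\Big)^{|x|-|m|}f(x,m)\;a^{\varepsilon+|N|-|m|}
\Big(\frac{\det G}{a}\Big)^{\varepsilon+|m|}\Big(\frac ba\Big)^{|y|-|m|}e(m,y).
\]
It remains to insert Lemma \ref{le:exp} and \eqref{eq:qq}.
\end{proof}

The functions \eqref{eq:K} retain the main features of the univariate Krawtchouk polynomials.

\begin{prop}\label{pr:K}
Let $x,y,y'$ be in the box and $p\ne0$.
\begin{enumerate}
\item[(i)] \emph{Duality and degree.} $K(x,y;p)=K(y,x;p)$, and $K(x,y;p)$ is a polynomial of total degree
$|y|$ in the $k$ elementary symmetric functions of $\nu_1+x_1,\dots,\nu_k+x_k$.
\item[(ii)] \emph{Determinant.}
\[
K(x,y;p)=\frac{1}{\prod_{i<j}(\nu_j-\nu_i)}\det_{1\le i,j\le k}\left[\sum_{m=0}^{y_i}\frac{(\nu_i+m)^{j-1}}{p^{m}}
\prod_{s=1}^k\frac{(\nu_i-\nu_s-x_s)_m(\nu_i-\nu_s-y_s)_m}{(\nu_i-\nu_s+1)_m(\nu_i-\nu_s-N_s)_m}\right].
\]
\item[(iii)] \emph{Orthogonality.} With $\omega(x)=(-1)^{|x|}\Delta_x[N]_x/[-1]_x>0$,
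\[
\sum_x\omega(x)\,p^{|x|}(1-p)^{|N|-|x|}K(x,y;p)K(x,y';p)=\frac{\delta_{y,y'}}{\omega(y)}\Big(\frac{1-p}{p}\Big)^{|y|}.
\]
\item[(iv)] \emph{Bispectrality.} The product of $K(x,y;p)$ by any of the $k$ elementary symmetric functions of
$\nu+x$ is a linear combination of the $K(x,y';p)$ with $y'-y\in\{0,\pm\delta_i,\delta_i-\delta_j\}$,
with coefficients independent of $x$. By duality, there are also $k$ difference relations in $x$.
The first recurrence relation is
\[
-|x|\,K(x,y)=\sum_{i=1}^k\Big(B_i\,\big(K(x,y+\delta_i)-K(x,y)\big)+D_i\,\big(K(x,y-\delta_i)-K(x,y)\big)\Big),
\]
where, with $v=\nu+y$,
\[
B_i=-p\,\frac{\prod_j(v_i-\nu_j-N_j)}{\prod_{j\ne i}(v_i-v_j)},\qquad
D_i=(1-p)\,\frac{\prod_j(v_i-\nu_j)}{\prod_{j\ne i}(v_i-v_j)} .
\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) Only the terms with $m\le x$ and $m\le y$ contribute to \eqref{eq:K}, whence the symmetry.
Moreover, $[x]_m$ is the product of the $|m|$ factors $\prod_j(\nu_i+t-\nu_j-x_j)$, $0\le t<m_i$.
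Each of them has degree one in the elementary symmetric functions, and the term $m=y$ is non-zero.

(ii) Write the numerator of $\Delta_m$ as a Vandermonde determinant and use the linearity in each row.

(iii) Apply \eqref{eq:orth} to the rotation with $a=d=\cos\theta$ and $b=-c=\sin\theta$, for which $p=\sin^2\theta$.
By \eqref{eq:qq} and \eqref{eq:h}, $h_xf(x,0)^2=\omega(x)$, and $e(0,y)=h_yf(y,0)$. This gives the
relation for $0<p<1$, hence for all $p\neq0$.

(iv) Let $A=A_k(z)$, which acts on $\xi_x$ by $\prod_j(z+u_j)$. We claim that $[F,[F,A]]=0$.
The coefficient of $\xi_{x+2\delta_i}$ in $[F,[F,A]]\xi_x$ vanishes, since the eigenvalue is affine in $u_i$.
For $i\ne j$ and $\delta=u_i-u_j$, the two paths from $x$ to $x+\delta_i+\delta_j$ contribute, up to a common factor,
\[
-\frac{1+\delta}{\delta(1+\delta)}+\frac{1-\delta}{\delta(1-\delta)}=0 .
\]
So $A$ is a vector of weight zero in a sum of trivial and three-dimensional representations of
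$sl_2$, and it transforms under conjugation like the matrix unit $e_{11}\in gl_2$:
\begin{equation}\label{eq:conj}
G^{-1}AG=A-p\,[E,[F,A]]+\frac{bd\,[A,E]-ac\,[F,A]}{\det G}.
\end{equation}
The matrix elements of the identity $AG=G\,(G^{-1}AG)$ are the announced relations. For the first one,
replace $A$ by $e_{kk}$ in \eqref{eq:conj} and use \eqref{eq:EF}, \eqref{eq:QQ} and \eqref{eq:rho}. The coefficients of
$K(x,y\pm\delta_i)$ are found to be $B_i$ and $D_i$. The diagonal coefficient is $-p(|N|-|y|)-(1-p)|y|$, which
equals $-\sum_i(B_i+D_i)$ by the identity used in \eqref{eq:lagrange}.
\end{proof}

\section{General matrix elements in a general $gl_n$ irrep}\label{sec:general}

Let $\kappa$, $\mu'$, $\mu$ and $\tau$ be rows of lengths $k+1$, $k$, $k$ and $k-1$. We denote by
$\rho(G\,|\,\kappa;\mu',\mu;\tau)$ the expression \eqref{eq:rho} in which rows $k+1$ and $k-1$ are $\kappa$ and $\tau$,
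and $x=\lambda^+-\mu'$, $y=\lambda^+-\mu$. It is zero by convention unless both $\mu'$ and $\mu$ interlace
with $\kappa$ and with $\tau$. The empty row $\tau$ is omitted when $k=1$.

\begin{theo}\label{th:formula}
Let $g$ be given by \eqref{eq:euler}; for instance, $g$ may be any element of $SO(n)$ or $U(n)$.
For every highest weight $\lambda$ and all $X,\Lambda\in\cP_\lambda$,
\begin{equation}\label{eq:main}
\sigma_{X,\Lambda}(g)=\sum\ \prod_{1\le k\le j\le n-1}
\rho\big(G_{jk}\,\big|\,\mu_{k+1}^{(j)};\ \mu_k^{(j-1)},\,\mu_k^{(j)};\ \mu_{k-1}^{(j-1)}\big).
\end{equation}
Here $\mu_k^{(k-1)}$ is row $k$ of $X$, $\mu_k^{(n-1)}$ is row $k$ of $\Lambda$, and the sum is over the rows
$\mu_k^{(j)}\in\mathbb Z^k$ with $1\le k\le j\le n-2$. There are $\binom n3$ summation indices. Each of the
$\binom n2$ factors is an explicit product times one polynomial \eqref{eq:K}.
\end{theo}
\begin{proof}
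Insert a sum over patterns $\Lambda^{(j)}$ between $C_j$ and $C_{j+1}$, with $\Lambda^{(0)}=X$ and
$\Lambda^{(n-1)}=\Lambda$. Let $\mu_k^{(j)}$ be row $k$ of $\Lambda^{(j)}$. The element $C_j$ changes only the rows
$1,\dots,j$, so $\mu_k^{(j)}$ is row $k$ of $X$ for $j<k$. It changes each of these rows once, starting from row $1$.
When $G_{jk}^{[k]}$ acts, row $k-1$ is thus already $\mu_{k-1}^{(j-1)}$ and row $k+1$ is still $\mu_{k+1}^{(j)}$.
Proposition \ref{pr:block} gives \eqref{eq:main}. The number of indices is $\sum_kk(n-1-k)=\binom n3$.
\end{proof}

An element of $GL(n)$ which is not of the form \eqref{eq:euler} is a longer product of blocks, to which
Proposition \ref{pr:block} applies in the same way.

\paragraph{Recurrence and difference relations.}
Let $\gamma=\gamma_{ki}$, and let $\gamma(X)$ be its eigenvalue on $\xi_X$. As in \cite{CGPV}, one has
\begin{equation}
\gamma(X)\,\sigma_{X,\Lambda}=\sum_{\Lambda'}\sigma_{X,\Lambda'}\,(g^{-1}\gamma g)_{\Lambda',\Lambda},\qquad
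\gamma(\Lambda)\,\sigma_{X,\Lambda}=\sum_{X'}(g\gamma g^{-1})_{X,X'}\,\sigma_{X',\Lambda}.
\end{equation}
Since $g^{\mp1}\gamma g^{\pm1}\in U_i$, the number of terms is bounded independently of $\lambda$.
For $1\le i\le k\le n-1$, these are $\binom n2$ recurrence relations and $\binom n2$ difference relations.

\section{The polynomial structure of the matrix elements}\label{sec:rank}

Any function on the finite set $\cP_\lambda$ is a polynomial. The question of polynomiality therefore makes
sense only with degree bounds which do not depend on $\lambda$. For example, the degree in
Proposition \ref{pr:K}(i) does not depend on $N$.

\paragraph{Free entries.}
The \emph{type} of $\lambda$ is the sequence $(n_1,n_2,\dots)$ of the multiplicities of its distinct entries.
Let $\gap\lambda$ be the smallest non-zero difference $\lambda_i-\lambda_{i+1}$ (infinite if there is none).
A position $(k,i)$, $k<n$, is \emph{free} if $\lambda_i>\lambda_{i+n-k}$. At the other positions, all the patterns
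have the same entry $\lambda_i$. The number of free positions in row $k$ is
\begin{equation}\label{eq:dk}
d_k=k-\sum_a\max(n_a-n+k,\,0),
\end{equation}
and $\sum_kd_k$ is the number of pairs $i<j$ with $\lambda_i>\lambda_j$. For regular $\lambda$, $d_k=k$. Set
\[
r=d_1!\,d_2!\cdots d_{n-1}!\,,\qquad b=\sum_k\binom{d_k}2 .
\]
Let $R$ be the ring of polynomials in the variables $l_\alpha$, where $\alpha=(k,i)$ runs over the free positions.
The group $W=\prod_kS_{d_k}$ permutes the variables within each row, and we put $S=R^W$. Elements of $R$ are
evaluated on patterns, and degree means total degree in the $l_\alpha$.

\paragraph{Generic group elements.}
A matrix $x$ is \emph{strongly nilpotent} if $x^{(1)},\dots,x^{(n)}$ are all nilpotent. Let $\fn$ be the space of
strictly upper triangular matrices, and define
\[
\Omega=\{g\in GL(n)\ :\ g\,\fn\,g^{-1}\text{ contains no non-zero strongly nilpotent matrix}\}.
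\]
This set does not depend on $\lambda$.

\begin{prop}\label{pr:omega}
The set $\Omega$ is Zariski open and non-empty. It contains almost every element of $SO(n)$ and of $U(n)$.
\end{prop}
\begin{proof}
We adapt the usual proof that conormal varieties are isotropic. Let $Fl_k$ be the variety of complete flags in $\C^k$.
For $\cF\in Fl_k$, let $\mathfrak b(\cF)$ be its stabilizer in $gl_k$ and $\fn(\cF)=\mathfrak b(\cF)^\perp$ its
nilradical. Consider the projective variety
\[
Y=\{(\cF_1,\dots,\cF_n,[x])\in Fl_1\times\dots\times Fl_n\times\mathbb P(gl_n)\ :\ x^{(k)}\in\fn(\cF_k)\text{ for all }k\}.
\]
An element $g$ is outside $\Omega$ exactly when its flag is in the image of $Y\to Fl_n$. This image is closed.
Suppose that it is the whole of $Fl_n$.

A Borel subgroup of $GL(k-1)$ has finitely many orbits on $Fl_k$ \cite{Hashimoto}. Equivalently, $GL(k-1)$ has finitely
many orbits on $Fl_k\times Fl_{k-1}$. So $Y$ is a finite union of smooth, irreducible, locally closed subsets on
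which each pair $(\cF_k,\cF_{k-1})$ stays in one orbit. One of them, say $Y_0$, dominates $Fl_n$. Choose a point of $Y_0$
where the differential of $Y_0\to Fl_n$ is onto, and a representative $x\neq0$ of its last component.

A tangent vector to $Y_0$ at this point has components $\tau_k\in gl_k/\mathfrak b(\cF_k)$, and the numbers
$\theta_k=\tr(x^{(k)}\tau_k)$ are well defined. Since $(\tau_k,\tau_{k-1})$ is tangent to an orbit, both components are
represented by the same $a\in gl_{k-1}$. Hence $\theta_k=\tr(x^{(k)}a)=\tr(x^{(k-1)}a)=\theta_{k-1}$.
As $x^{(1)}=0$, we get $\theta_n=\theta_1=0$. But $\tau_n$ is arbitrary, so $x=0$, a contradiction.

The last assertion holds because the groups $SO(n)$ and $U(n)$ are connected and their orbits in $Fl_n$ through the
standard flag are Zariski dense.
\end{proof}

\begin{theo}\label{th:rank}
Fix a type and $g\in\Omega$. There are elements $Y_1=1,Y_2,\dots,Y_r$ of $U$, with $Y_s\in U_{m_s}$ and
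\begin{equation}\label{eq:hilb}
\sum_{s=1}^rt^{m_s}=\prod_{k=1}^{n-1}\prod_{i=1}^{d_k}(1+t+\dots+t^{i-1}),
\end{equation}
such that the functions $\varphi_s(X)=(gY_s\xi)(X)$ have the following properties for every $\lambda$ of this type.
\begin{enumerate}
\item[(i)] For each $v\in U_m\xi$, there are $P_s\in S$ with $\deg P_s\le m-m_s$ such that
\[
(gv)(X)=\sum_{s=1}^rP_s(X)\,\varphi_s(X)\qquad\text{for all }X\in\cP_\lambda .
\]
They are unique if $\gap\lambda\ge(n-1)m$. This applies to $\sigma_{X,\Lambda}(g)$, with $m=\hgt\Lambda$.
\item[(ii)] For each $D$, there is a constant $c(n,D)$ such that, if $\gap\lambda\ge c(n,D)$, no non-zero
$(a_1,\dots,a_r)\in R^r$ of degree at most $D$ satisfies $\sum_sa_s(X)\varphi_s(X)=0$ for all $X\in\cP_\lambda$.
\end{enumerate}
\end{theo}

Note that the polynomials in (ii) are not required to be symmetric.

\begin{proof}[Proof of (i)]
Let $\fp$ be the block upper triangular subalgebra of the given type. Its nilradical $\fn_\fp=\fp^\perp\subset\fn$ has
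dimension $\sum_kd_k$. For $x\in\fn_\fp$, put $f_{ki}(x)=\bar\gamma_{ki}(gxg^{-1})$.

We first show that $f_{ki}=0$ for $i>d_k$. Let $H$ be diagonal, with a different scalar $H_a$ on each block.
For $t\neq0$, the matrix $g(x+tH)g^{-1}$ is diagonalizable, with eigenspaces of dimensions $n_a$. Each of them meets
$\C^k$ in dimension at least $n_a-n+k$, and the vectors of this intersection are eigenvectors of the $k\times k$ corner.
Letting $t\to0$ and using \eqref{eq:dk}, we see that the characteristic polynomial of $(gxg^{-1})^{(k)}$ is divisible by
$z^{k-d_k}$. This is the claim.

Since $g\in\Omega$, the forms $f_{ki}$ with $k<n$ and $i\le d_k$ have therefore no common zero on $\fn_\fp$ other than $0$.
Their number is $\dim\fn_\fp$, so they are a homogeneous system of parameters. Hence they are algebraically independent and
$\C[\fn_\fp]$ is free over the algebra that they generate. Take a homogeneous basis $\bar Y_1=1,\bar Y_2,\dots$, of degrees $m_s$.
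Comparison of the Hilbert series gives $\sum_st^{m_s}=\prod_{k,i}(1-t^i)/(1-t)$. This is \eqref{eq:hilb}, so the rank is $r$
and $m_s\le b$. Choose $Y_s\in U_{m_s}$ whose symbol restricts to $\bar Y_s$, with $Y_1=1$. These choices do not involve $\lambda$.

Let $M=U\otimes_{U(\fp)}\C_\lambda$ be the generalized Verma module, filtered by $M_m=U_m\cdot1$.
Then $\operatorname{gr}M=\C[\fn_\fp]$, and $g^{-1}\gamma_{ki}g$ acts on $\operatorname{gr}M$ as multiplication by $f_{ki}$.
Consequently $M_m$ has a basis formed by the vectors
\begin{equation}\label{eq:basis}
\prod_{k<n}\prod_{i\le d_k}(g^{-1}\gamma_{ki}g)^{c_{ki}}\;Y_s\cdot1,\qquad m_s+\sum_{k,i}i\,c_{ki}\le m .
\end{equation}
Project to $V_\lambda$ and apply $g$. The vector \eqref{eq:basis} becomes the function $\prod\gamma_{ki}(X)^{c_{ki}}\varphi_s(X)$.
For $i\le d_k$, the eigenvalue $\gamma_{ki}(X)$ is the $i$-th elementary symmetric function of the free variables of row $k$,
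plus a combination of the lower ones. So these monomials form a basis of the elements of $S$ of degree at most $m-m_s$.
This proves the existence of the $P_s$.

The kernel of $M\to V_\lambda$ is generated by the vectors $e_{i+1,i}^{\lambda_i-\lambda_{i+1}+1}\cdot1$ with
$\lambda_i>\lambda_{i+1}$. Its weights have height greater than $\gap\lambda$, whereas those of $M_m$ have height at most $(n-1)m$.
The projection is thus injective on $M_m$ when $\gap\lambda\ge(n-1)m$, which gives the uniqueness.
\end{proof}

\begin{proof}[Proof of (ii)]
Below, \emph{bounded} means bounded in terms of $n$ and $D$ only, and $\gap\lambda$ is assumed to be large in terms of the
finitely many bounds that occur. Let $\Phi(X)$ be the column vector with entries
$\langle\xi_X,gY_s\xi\rangle=\|\xi_X\|^2\varphi_s(X)$, and put $\Phi(X)=0$ if $X$ is not a pattern.
A \emph{relation} is a row vector $a\in R^r$ with $a(X)\Phi(X)=0$ for all patterns $X$.
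The relations form an $R$-module. Let $\F$ be the field of fractions of $R$.

\smallskip\noindent
\emph{Step 1: if $a$ has bounded degree and $wa$ is a relation for every $w\in W$, then $a=0$.}
The ring $R$ has a basis over $S$ made of monomials $h$ of degree at most $b$. For each of them, $\sum_{w}w(h)\,wa$ is a
relation of bounded degree with entries in $S$. It is zero by the uniqueness in (i). As the trace form of $\F/\F^W$ is
non-degenerate, $a=0$.

\smallskip\noindent
\emph{Step 2: contiguity matrices.}
From \eqref{eq:GT} and the adjointness, we obtain for any $v\in V_\lambda$
\begin{align*}
\langle\xi_X,[e_{k+1,k},A_k(z)]\,v\rangle&=\sum_{i=1}^kL_{k+1}(l_{ki})\prod_{j\ne i}\frac{z-l_{kj}}{l_{ki}-l_{kj}}\ \langle\xi_{X+\delta^{ki}},v\rangle,\\
\langle\xi_X,[e_{k,k+1},A_k(z)]\,v\rangle&=\sum_{i=1}^kL_{k-1}(l_{ki})\prod_{j\ne i}\frac{z-l_{kj}}{l_{ki}-l_{kj}}\ \langle\xi_{X-\delta^{ki}},v\rangle,
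\end{align*}
where $l$ and $L$ refer to $X$. Take $v=gY_s\xi$. The commutators have coefficients in $U_k$, so they send $v$ into
$gU_{k+b}\xi[z]$. By (i), the left-hand sides are the entries of $\mathcal A^+_k(z)\Phi(X)$ and $\mathcal A^-_k(z)\Phi(X)$,
for some $r\times r$ matrices $\mathcal A_k^\pm(z)$ over $S[z]$ of bounded degree. For a free position $\alpha$ in row $k$, let
$\mathcal A^\pm_\alpha=\mathcal A_k^\pm(l_\alpha)$. Setting $z=l_\alpha$ above, we get for all patterns $X$
\begin{equation}\label{eq:contig}
\mathcal A^\pm_\alpha(X)\,\Phi(X)=L_{k\pm1}(l_\alpha)\,\Phi(X\pm\delta^\alpha).
\end{equation}
By construction, $w\mathcal A_\alpha^\pm=\mathcal A^\pm_{w\alpha}$ for $w\in W$.

\smallskip\noindent
\emph{Step 3: their determinants.} Consider the matrix over $R$
\[
\Theta_\alpha=\mathcal A^-_\alpha(l+\delta^\alpha)\,\mathcal A_\alpha^+(l)-L_{k+1}(l_\alpha)\,L_{k-1}(l_\alpha+1)\,I .
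\]
If $X$ and $X+\delta^\alpha$ are patterns, then $\Theta_\alpha(X)\Phi(X)=0$ by \eqref{eq:contig}. If $X$ is a pattern and
$X+\delta^\alpha$ is not, then $\mathcal A^+_\alpha(X)\Phi(X)=0$. In this case, with $\alpha=(k,i)$, we have $l_{ki}=l_{k+1,i}$ or
$l_{ki}+1=l_{k-1,i-1}$, so the scalar term vanishes as well. The rows of each $\Theta_\alpha$ are thus relations.
Since $w\Theta_\alpha=\Theta_{w\alpha}$, Step 1 gives $\Theta_\alpha=0$.

Hence $\det\mathcal A_\alpha^+$ divides a power of $L_{k+1}(l_\alpha)L_{k-1}(l_\alpha+1)$. In particular it is non-zero,
and it is not divisible by $l_\alpha-l_\beta-j$ for any other free position $\beta$ of row $k$ and any $j\in\mathbb Z$.

\smallskip\noindent
\emph{Step 4: a space of relations stable under shifts.}
Assume that a non-zero relation of degree at most $D$ exists. Define semilinear bijections of $\F^r$ by
\[
T_\alpha a=a(l+\delta^\alpha)\,\mathcal A_\alpha^+(l).
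\]
They satisfy $wT_\alpha=T_{w\alpha}w$. By \eqref{eq:contig}, they send relations to relations, and they raise the degree by at most a
bounded amount $C$. Let $Z_j$ be the $\F$-span of the relations of degree at most $D+jC$. In the chain
$0\ne Z_0\subset\dots\subset Z_r\subset\F^r$, two consecutive terms are equal. Call their common value $Z$.
Then $T_\alpha Z=Z$ for all $\alpha$, and $Z$ has a basis of relations of bounded degree.

\smallskip\noindent
\emph{Step 5: $Z$ is stable under $W$.}
Let $w$ be the transposition of two free positions $\alpha,\beta$ of the same row, and let $Z'=wZ$. Then $T_\alpha Z'=wT_\beta Z=Z'$.
For $j\in\mathbb Z$, let $\mathcal O_j$ be the localization of $R$ at the prime $(l_\alpha-l_\beta-j)$, a discrete valuation ring.
For a subspace $V\subset\F^r$, let $V(j)$ be the reduction of $V\cap\mathcal O_j^r$ modulo the maximal ideal.
Its dimension over the residue field is $\dim V$. Put
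\[
\chi(j)=\dim\big(Z(j)+Z'(j)\big).
\]
By Step 3, $T_\alpha$ maps $\mathcal O_j^r$ bijectively onto $\mathcal O_{j-1}^r$. It preserves $Z$ and $Z'$, so $\chi$ is constant.

Choose a basis of $Z+Z'$ among the polynomial vectors of $Z$ and $Z'$. One of its maximal minors is a non-zero polynomial, which
is divisible by $l_\alpha-l_\beta-j$ for finitely many $j$ only. Thus $\chi(j)=\dim(Z+Z')$ for almost all $j$.
On the other hand, $w$ preserves $\mathcal O_0$ and acts trivially on its residue field. So $Z'(0)=Z(0)$ and $\chi(0)=\dim Z$.
It follows that $Z'=Z$. These transpositions generate $W$.

\smallskip\noindent
\emph{Step 6: conclusion.}
Take a basis of $Z$ made of relations of bounded degree. Let $a$ be one of its vectors, and $f$ one of its non-zero maximal minors.
For $w\in W$, we have $wa\in Z$. By Cramer's rule, $f\cdot wa$ is an $R$-linear combination of the basis, hence a relation.
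With $\tilde f=\prod_{w}wf\in S$, all the vectors $w(\tilde fa)=\tilde f\cdot wa$ are therefore relations, and their degree is bounded.
Step 1 gives $\tilde fa=0$, a contradiction.
\end{proof}

It follows that no other choice of the common factors does better.

\begin{coro}\label{co:optimal}
Let $g\in\Omega$ and $D\ge0$, and suppose that $\gap\lambda$ is large enough in terms of $n$ and $D$. Let
$\psi_1,\dots,\psi_t$ be any functions on $\cP_\lambda$. Assume that, for each $\Lambda$ with $\hgt\Lambda\le(n-1)b$, there are
$Q_0\ne0,Q_1,\dots,Q_t\in R$ of degree at most $D$ such that
\[
Q_0(X)\,\sigma_{X,\Lambda}(g)=\sum_{j=1}^tQ_j(X)\,\psi_j(X)\qquad\text{for all }X\in\cP_\lambda .
\]
Then $t\ge d_1!\cdots d_{n-1}!$\,. A single factor suffices exactly for the symmetric powers of $\C^n$ and of its dual,
up to a power of the determinant.
\end{coro}
\begin{proof}
Each $\varphi_s$ is a linear combination of the functions $\sigma_{\cdot,\Lambda}(g)$ with $\hgt\Lambda\le(n-1)b$, whose number is
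bounded. If $Q$ is the product of the corresponding $Q_0$, then $Q\varphi_s=\sum_jQ_{sj}\psi_j$ with polynomials $Q_{sj}$ of bounded degree.
If $t<r$, the matrix $(Q_{sj})$ has a non-zero left null vector $a\in R^r$ of bounded degree, built from its minors.
Then $Qa$ contradicts Theorem \ref{th:rank}(ii).

Finally, $r=1$ means that all $d_k\le1$. Now $d_{n-1}+1$ is the number of distinct entries of $\lambda$, and for the type $(m,n-m)$
one has $d_k=\min(k,n-k,m,n-m)$. So $r=1$ exactly for the types $(n)$, $(1,n-1)$ and $(n-1,1)$. For these types,
Theorem \ref{th:rank}(i) provides the single factor.
\end{proof}

The hypothesis $g\in\Omega$ cannot be weakened in Theorem \ref{th:rank}(i) for regular weights. Indeed, suppose that the expansion
in (i) holds for some finite family $Y_s\in U_{m_s}$. Take $m>\max m_s$ and a regular $\lambda$ with $\gap\lambda\ge(n-1)m$, so that
$M_m$ embeds in $V_\lambda$. Passing to $\operatorname{gr}M$, every form of degree $m$ on $\fn$ lies in the ideal generated by the $f_{ki}$.
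These have thus no common zero except $0$, which means that $g\in\Omega$.

\section{Particular examples}\label{sec:examples}

\subsection{Symmetric representations}
For $\lambda=(\lambda_1,0,\dots,0)$, every block has $N_j=0$ for $j\ge2$. In \eqref{eq:K}, the factors indexed by $j\ge2$ then cancel
against $\Delta_m$, and $K(x,y;p)=K_{y_1}(x_1;p,N_1)$. Theorem \ref{th:formula} becomes an expansion in univariate Krawtchouk
polynomials. For $n=3$ it is a single sum of products of three of them, as in \cite{GVZ}. Since $r=1$, Theorem \ref{th:rank}(i) says
that the ratios $\sigma_{X,\Lambda}/\varphi_1(X)$ are polynomials. They are the polynomials of Griffiths.

\subsection{Arbitrary representations of $sl_3$}
Write $X=(\lambda'_{ki})$ and $\Lambda=(\lambda_{ki})$, with second rows $\mu'$ and $\mu$.
For $g=G_{11}^{[1]}G_{22}^{[2]}G_{21}^{[1]}$, Theorem \ref{th:formula} reads
\begin{equation}\label{eq:n3}
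\sigma_{X,\Lambda}(g)=\sum_{m=\max(\lambda_{22},\lambda'_{22})}^{\min(\lambda_{21},\lambda'_{21})}
\rho(G_{11}\,|\,\mu';\lambda'_{11},m)\ \rho(G_{22}\,|\,\lambda;\mu',\mu;m)\ \rho(G_{21}\,|\,\mu;m,\lambda_{11}).
\end{equation}
The outer factors contain univariate Krawtchouk polynomials. In the middle one, the parameters are
$\lambda^+=(\lambda_1,\min(\lambda_2,m))$ and $\lambda^-=(\max(\lambda_2,m),\lambda_3)$. With $\delta=\nu_2-\nu_1$ and $z=1/p$,
Proposition \ref{pr:K}(ii) gives
\[
K(x,y;p)=f_1f_2+\frac z\delta\Big(f_1\frac{df_2}{dz}-f_2\frac{df_1}{dz}\Big),
\]
in terms of the terminating series
\[
f_1=\pFq43{-x_1,\,-y_1,\,-\delta-x_2,\,-\delta-y_2}{-N_1,\,-\delta-N_2,\,1-\delta}{z},\qquad
f_2=\pFq43{-x_2,\,-y_2,\,\delta-x_1,\,\delta-y_1}{-N_2,\,\delta-N_1,\,1+\delta}{z}.
\]
This bivariate polynomial takes the place of the inner sum of products of two Racah polynomials and one Krawtchouk polynomial in
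\cite[Theorem 6.1]{CGPV}. The Racah polynomials themselves correspond to a block with vanishing diagonal, that is, to $p=1$ and
$|x|+|y|=|N|$.

For $n=3$, all the data of Theorem \ref{th:rank} can be made explicit.

\begin{prop}
For $n=3$, one has $g\in\Omega$ if and only if the first column of $g$ and the last row of $g^{-1}$ have no zero entry.
In this case, and for $\lambda_1>\lambda_2>\lambda_3$, there are polynomials $P_\Lambda,Q_\Lambda$ in $l_{11},l_{21},l_{22}$,
symmetric in the last two variables and of degrees at most $\hgt\Lambda$ and $\hgt\Lambda-1$, such that
\[
\sigma_{X,\Lambda}(g)=P_\Lambda(X)\,\sigma_{X,\Lambda_0}(g)+Q_\Lambda(X)\,\sigma_{X,\Lambda_0-\delta^{11}}(g).
\]
Here $\Lambda_0$ is the pattern of the highest weight vector. The two terms cannot be reduced to one, in the sense of
Corollary \ref{co:optimal}.
\end{prop}
\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis, $v$ the first column of $g$, and $v^*$ the last row of $g^{-1}$. If $v_i=0$ or $v^*_i=0$,
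then $ve_i^t$ or $e_iv^*$, respectively, is a strongly nilpotent element of $g\fn g^{-1}$.

Conversely, suppose that no entry vanishes. The flag of $g$ is then opposite to every coordinate flag. So $g\fn g^{-1}$ contains no
non-zero matrix which becomes strictly triangular after a permutation of the basis. A strongly nilpotent $x\in g\fn g^{-1}$ has zero
diagonal and satisfies
\[
x_{12}x_{21}=0,\qquad x_{13}x_{31}+x_{23}x_{32}=0,\qquad x_{12}x_{23}x_{31}+x_{13}x_{32}x_{21}=0 .
\]
If $x_{12}$ or $x_{21}$ is non-zero, each monomial in these equations vanishes, so $x$ is triangular after a permutation. This is
excluded. Hence $x_{12}=x_{21}=0$. Then $xv=0$ and $v_3\ne0$ force $x_{13}=x_{23}=0$, so $x$ is triangular and $x=0$. Thus $g\in\Omega$.

We have $r=2$, and $\bar Y_2$ may be any linear form on $\fn$ outside the span of $f_{11}$ and $f_{21}$. Suppose that the symbol of $e_{21}$
is in this span. Then $g^{-1}Hg-e_{21}$ is upper triangular for some diagonal $H$ with $H_{33}=0$. So $H$ preserves the plane $\ker v^*$.
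As $v^*$ has no zero entry, $H$ is scalar, hence zero, which is absurd. We may thus take $Y_2=e_{21}$, and
$e_{21}\xi_{\Lambda_0}=\xi_{\Lambda_0-\delta^{11}}$.
\end{proof}

The rotation considered in \cite[Section 7.2]{CGPV}, whose matrix elements are products of one Krawtchouk and one Racah polynomial,
lies outside $\Omega$.

\section{Conclusion}

The matrix elements in the GT basis are built, for every $n$, from one family of self-dual orthogonal polynomials. For a generic group
element they are not polynomials up to a common factor, except in the case treated by Griffiths. They are described instead by
polynomial vectors with exactly $d_1!\cdots d_{n-1}!$ components.

Several questions remain open. For $n\ge4$, we have not described the complement of $\Omega$ by explicit equations, nor given a closed
formula for the elements $Y_s$. We do not claim that $\binom n3$ is the least possible number of summations in
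Theorem \ref{th:formula}. It would also be natural to look for analogues of both theorems for the orthogonal Lie algebras and for
$U_q(gl_n)$.

\end{document}
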